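# The Arveson–Wittstock problem for $p$-operator spaces

Claude

*Autonomous unpublished manuscript*

This paper settles the extension problem for $p$-completely bounded maps with values in $\mathcal B(E)$, where $E$ is a subspace of a quotient of an $L_p$-space. We show that the best extension constant is the product of two Banach space constants. For $p=2$ both factors equal 1, which gives the theorem of Arveson [Ar] and Wittstock [Wi]. For $p\ne2$, norm-preserving extensions always exist only if $\dim E\le1$, and bounded extensions always exist only if $\dim E<\infty$. In particular, the Arveson–Wittstock theorem fails for $\mathcal B(\ell_p^2)$, and it fails with every constant for $\mathcal B(L_p[0,1])$. Enlarging the target does not help: $p$-operator spaces do not have enough injective objects, even up to isomorphism.

The theory of $p$-operator spaces was developed in [Pi], [LM], [Da] and [ALR], and the extension problem is Question 2.1 of Lee [Le]. Lee found a $p$-complete contraction with no $p$-completely contractive extension for the special space $E=\mathbb C\oplus_pH$, where $H$ is a Hilbert space. His argument does not exclude extensions of larger norm. In the principal case $E=L_p(\mu)$ he gave a sufficient condition and left the problem undecided.

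## 0. Preliminaries

Scalars are complex, $1<p<\infty$, and $1/p+1/p'=1$. Coordinate vectors are denoted by $e_k$.

Let $SQ_p$ be the class of closed subspaces of quotients of $L_p$-spaces, or equivalently of quotients of closed subspaces. Its members are reflexive, and $E\in SQ_p$ if and only if $E^*\in SQ_{p'}$. For a scalar matrix $a$ and $E\in SQ_p$ we have
$$
\|a\otimes1_E:\ell_p^n(E)\to\ell_p^m(E)\|\le\|a:\ell_p^n\to\ell_p^m\|. \tag{1}
$$
If $r\ge2$, the vectors $g_k$ lie in an $SQ_r$-space, and the $\varepsilon_k$ are independent random signs, then
$$
\mathbb E\Big\|\sum\varepsilon_kg_k\Big\|^2\le r\sum\|g_k\|^2. \tag{2}
$$
In Lebesgue spaces these facts follow from Fubini's theorem and Khintchine's inequality. Both pass to subspaces and quotients.

A *$p$-operator space* is a closed subspace $X\subseteq\mathcal B(G)$ with $G\in SQ_p$. The matrix space $M_{m,n}(X)$ is normed as a subspace of $\mathcal B(\ell_p^n(G),\ell_p^m(G))$. By [LM], this is equivalent to the axiomatic definition. For a linear map $\varphi$, the supremum of the norms of its entrywise actions on matrices is denoted by $\|\varphi\|_{pcb}$. The terms *$p$-complete contraction*, *isometry* and *isomorphism* refer to these actions.

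For $E,F\in SQ_p$ we regard $\mathcal B(E,F)$ as a corner of $\mathcal B(E\oplus_pF)$. If $u:F\to F_1$ and $v:E_1\to E$ are bounded operators between $SQ_p$-spaces, the map $x\mapsto uxv$ has $pcb$-norm at most $\|u\|\|v\|$. It is a $p$-complete isometry when $u$ is an isometry and $v$ is a quotient map.

In particular, consider the *column space* $F^c:=\mathcal B(\mathbb C,F)$. Contractions between column spaces are $p$-complete contractions, and $F^c$ embeds $p$-completely isometrically in $\mathcal B(F)$.

The *transpose* $X^t:=\{x^*:x\in X\}\subseteq\mathcal B(G^*)$ is a $p'$-operator space, in which $(x_{ij}^*)$ has the norm of $(x_{ji})$. Thus transposition turns $pcb$-norms into $p'cb$-norms, and $\mathcal B(E)^t=\mathcal B(E^*)$.

**Definition 1.** For a $p$-operator space $X$, let $\lambda(X)\in[1,\infty]$ be the infimum of the numbers $C\ge1$ with the following property: for all $p$-operator spaces $V\subseteq W$, every $p$-complete contraction $V\to X$ has an extension $\psi:W\to X$ with $\|\psi\|_{pcb}\le C$. We call $X$ *injective* if $C=1$ has this property.

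Define $\lambda_0(X)$ in the same way, but allow only $W=\mathcal B(\ell_p^n)$, $n\ge1$, and require only $\|\psi\|\le C$.

Clearly $\lambda_0(X)\le\lambda(X)$, and transposition preserves both constants.

**Definition 2.** For a Banach space $F$ and $1<r<\infty$, let $\epsilon_r(F)\in[1,\infty]$ be the infimum of the numbers $C\ge1$ such that, for all $n$, every contraction from a subspace of $\ell_r^n$ into $F$ extends to $\ell_r^n$ with norm at most $C$.

**Proposition 1.** *Let $F$ be reflexive, with $\epsilon_r(F)<\infty$. Then every contraction $u$ from a subspace $S\subseteq L_r(\mu)$ into $F$ extends to $L_r(\mu)$ with norm at most $\epsilon_r(F)$.*

◁ Let $Z\subseteq L_r(\mu)$ be finite-dimensional and $\delta>0$. Then $Z$ is $(1+\delta)$-isomorphic to a subspace of some $\ell_r^n$. Hence $u|_{S\cap Z}$ extends to $Z$ with norm at most $(1+\delta)^2\epsilon_r(F)$. Set this extension equal to zero outside $Z$. A pointwise weak cluster point of these maps, as $Z$ increases and $\delta\to0$, is the required linear extension. ▷

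We shall use four classical results.

* *Pietsch's theorem* [DJT, 2.12]. Let $K$ be compact and $S\subseteq C(K)$ a subspace. If an operator $R$ on $S$ satisfies $\sum\|Rs_i\|^r\le\sup_K\sum|s_i|^r$ for all finite families, then $\|Rs\|\le\|s\|_{L_r(\nu)}$ for some probability measure $\nu$ on $K$ and all $s\in S$.
* *The Dvoretzky–Rogers lemma* [DJT, 1.3]. If $\dim E\ge2n$, there is a contraction $d:\ell_2^n\to E$ with $\|de_k\|\ge1/2$ for all $k$.
* *Kashin's theorem* [Ka]. There are an absolute constant $\kappa>0$ and, for every $n$, a linear isometry $j:\ell_2^n\to\ell_2^{2n}$ with $\|jh\|_1\ge\kappa\sqrt n\,\|h\|_2$. The complex case follows from the real one by complexification.
* *The Ando–Tzafriri theorem* (see [BL]). The range of a contractive projection on an $L_r$-space is isometric to an $L_r$-space.

## 1. Two tensor norms

Fix non-zero $E,F\in SQ_p$. For a subspace $S\subseteq\ell_p^n$ and $\xi\in S\otimes E$, let $\|\xi\|$ be the norm of $\xi$ in $\ell_p^n(E)$, and put
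$$
\|\xi\|_S:=\inf\{\|b\|\|\zeta\|:\ \xi=(b\otimes1_E)\zeta,\quad b:\ell_p^k\to S,\quad\zeta\in\ell_p^k(E),\quad k\ge1\}.
$$

There is also a two-sided construction. Let $V$ be a $p$-operator space. For $\eta\in\ell_{p'}^m(F^*)$, $x\in M_{m,n}(V)$ and $\xi\in\ell_p^n(E)$, write
$$
\eta\odot x\odot\xi:=\sum_{i,j}\eta_i\otimes x_{ij}\otimes\xi_j\in F^*\otimes V\otimes E .
$$
For $t$ in this algebraic tensor product put
$$
\|t\|_V:=\inf\{\|\eta\|\|x\|\|\xi\|:\ t=\eta\odot x\odot\xi\}.
$$

**Proposition 2** (cf. [Le, §3] for $E=F=\ell_p^n$). *Both $\|\cdot\|_S$ and $\|\cdot\|_V$ are seminorms. The formula*
$$
\langle\varphi,f\otimes v\otimes z\rangle:=\langle f,\varphi(v)z\rangle
$$
*identifies the maps $\varphi:V\to\mathcal B(E,F)$ satisfying $\|\varphi\|_{pcb}\le C$ with the linear functionals dominated by $C\|\cdot\|_V$.*

◁ A sum of two representations collapses to a single one:
$$
\eta_1\odot x_1\odot\xi_1+\eta_2\odot x_2\odot\xi_2=(\eta_1,\eta_2)\odot(x_1\oplus x_2)\odot(\xi_1,\xi_2).
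$$
In particular, every tensor has a representation. For non-zero summands we may rescale so that $\|x_i\|=1$ and $\|\eta_i\|^{p'}=\|\xi_i\|^p=c_i$, where $c_i$ is the product of the three norms. The corresponding product on the right is then $c_1+c_2$. This proves the triangle inequality for $\|\cdot\|_V$. The same argument works for $\|\cdot\|_S$, since
$$
\|[b_1\ b_2]\|\le(\|b_1\|^{p'}+\|b_2\|^{p'})^{1/p'}.
$$

A functional dominated by $C\|\cdot\|_V$ gives a bounded trilinear form on $F^*\times V\times E$. Since $F$ is reflexive, it comes from a map $\varphi:V\to\mathcal B(E,F)$. The assertion about norms follows from the identity $\langle\varphi,\eta\odot x\odot\xi\rangle=\langle\eta,(\varphi(x_{ij}))\xi\rangle$. ▷

For $p=2$, the orthogonal projection onto $S$ shows that $\|\xi\|_S=\|\xi\|$. The next estimate replaces this equality.

**Proposition 3.** *If $\epsilon_{p'}(E^*)<\infty$, then $\|\xi\|_S\le\epsilon_{p'}(E^*)\|\xi\|$ for all $\xi\in S\otimes E$.*

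◁ By the Hahn–Banach theorem, it suffices to estimate the value at $\xi$ of a functional dominated by $\|\cdot\|_S$. Such a functional is given by an operator $R:S\to E^*$.

Let $K$ be the unit ball of $\ell_{p'}^n$. Given $s_1,\dots,s_k\in S$, define $b:\ell_p^k\to S$ by $be_i=s_i$. Then
$$
\Big(\sum\|Rs_i\|^{p'}\Big)^{1/p'}=\sup_{\|\zeta\|\le1}|\langle R,(b\otimes1_E)\zeta\rangle|\le\|b\|=\sup_{a\in K}\Big(\sum|\langle a,s_i\rangle|^{p'}\Big)^{1/p'}.
$$
Pietsch's theorem gives a probability measure $\nu$ on $K$ with $\|Rs\|\le\|\iota s\|$, where $\iota:\ell_p^n\to L_{p'}(\nu)$ is the evaluation map. By Proposition 1, the contraction $\iota s\mapsto Rs$ extends to an operator $T:L_{p'}(\nu)\to E^*$ with $\|T\|\le\epsilon_{p'}(E^*)$. Also
$$
\sum_j\|\iota e_j\|^{p'}=\int_K\|a\|_{p'}^{p'}\,d\nu(a)\le1 .
$$
Write $\xi=\sum e_j\otimes\xi_j$. Since $T\iota$ extends $R$, Hölder's inequality gives
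$$
|\langle R,\xi\rangle|=\Big|\sum_j\langle T\iota e_j,\xi_j\rangle\Big|\le\epsilon_{p'}(E^*)\|\xi\|.\quad\triangleright
$$

**Proposition 4.** *Suppose that $C:=\epsilon_p(F)\epsilon_{p'}(E^*)$ is finite. If $V\subseteq W$ are $p$-operator spaces, then $\|t\|_V\le C\|t\|_W$ for all $t\in F^*\otimes V\otimes E$.*

◁ Write $t=\eta\odot w\odot\xi$ with $w\in M_{m,n}(W)$, and set
$$
S:=\{(\langle g,\xi_j\rangle)_j:g\in E^*\}\subseteq\ell_p^n,\qquad S':=\{(\langle\eta_i,y\rangle)_i:y\in F\}\subseteq\ell_{p'}^m .
$$
Then $\xi\in S\otimes E$ and $\eta\in S'\otimes F^*$. Applying $y\otimes1\otimes g$ to $t$, we obtain
$$
\sum_{i,j}\tau_iw_{ij}\sigma_j\in V\qquad(\tau\in S',\ \sigma\in S). \tag{3}
$$
Take any representations $\xi=(b\otimes1)\zeta$ and $\eta=(a\otimes1)\theta$, with $b:\ell_p^k\to S$ and $a:\ell_{p'}^l\to S'$. Then
$$
t=\theta\odot(a^{\top}wb)\odot\zeta .
$$
By (3), the entries of $a^\top wb$ lie in $V$. By (1), its norm is at most $\|a\|\|w\|\|b\|$. Taking infima gives $\|t\|_V\le\|\eta\|_{S'}\|w\|\|\xi\|_S$.

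Now apply Proposition 3 to $\xi$, and apply it with $(p',F^*)$ in place of $(p,E)$ to $\eta$. This yields $\|t\|_V\le C\|\eta\|\|w\|\|\xi\|$. ▷

**Remark 1.** For $p=2$, the duality approach to the extension theorem is that of Effros and Ruan [ER, §4.1]. Collapsing a sum of tensors to a single one, and deducing a two-sided statement from two one-sided ones, are techniques used for modules over $\mathcal B(H)$ in [He, Propositions 1, 5 and 8]. Proposition 3 does the work for which [Le, §4] considers an $\ell_p$-polar decomposition.

## 2. The extension constant of $\mathcal B(E,F)$

**Theorem 1.** *For all non-zero $E,F\in SQ_p$,*
$$
\lambda(\mathcal B(E,F))=\lambda_0(\mathcal B(E,F))=\epsilon_p(F)\,\epsilon_{p'}(E^*).
$$
*If this number is finite, the infimum in the definition of $\lambda$ is attained.*

◁ Denote the product by $C$, and suppose first that it is finite. Let $V\subseteq W$, and let $\varphi:V\to\mathcal B(E,F)$ be a $p$-complete contraction. By Propositions 2 and 4, the corresponding functional is dominated by $C\|\cdot\|_W$. Extend it to $F^*\otimes W\otimes E$ with the same domination. Proposition 2 turns it into an extension of $\varphi$ with $pcb$-norm at most $C$.

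It remains to prove $\lambda_0(\mathcal B(E,F))\ge C$, whether or not $C$ is finite. Take $0<C_1<\epsilon_p(F)$ and $0<C_2<\epsilon_{p'}(E^*)$. For some $n$ there are subspaces $S_1\subseteq\ell_p^n$ and $S_2\subseteq\ell_{p'}^n$, and contractions $u_1:S_1\to F$ and $u_2:S_2\to E^*$, such that $u_i$ has no extension of norm at most $C_i$.

The space $\mathcal B(\ell_p^n,F)$ is the dual of the Banach projective tensor product of $F^*$ and $\ell_p^n$. By the Hahn–Banach theorem there is therefore $t_1\in F^*\otimes S_1$ that has norm at most 1 in this product and satisfies $|\langle u_1,t_1\rangle|>C_1$. Likewise there is $t_2\in S_2\otimes E$, of projective norm at most 1 in $\ell_{p'}^n\otimes E$, with $|\langle u_2,t_2\rangle|>C_2$.

Set
$$
V:=S_1\otimes S_2\subseteq\ell_p^n\otimes\ell_{p'}^n=\mathcal B(\ell_p^n).
$$
Since $S_2^*$ is a quotient of $\ell_p^n$, we have $V=\mathcal B(S_2^*,S_1)$ $p$-completely isometrically. Hence $\varphi(v):=u_1vu_2^*$ is a $p$-complete contraction from $V$ into $\mathcal B(E,F)$.

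The tensor $t_1\otimes t_2$ belongs to $F^*\otimes V\otimes E$ and has projective norm at most 1 in $F^*\otimes\mathcal B(\ell_p^n)\otimes E$. So every linear extension $\psi$ of $\varphi$ to $\mathcal B(\ell_p^n)$ satisfies
$$
\|\psi\|\ge|\langle\varphi,t_1\otimes t_2\rangle|=|\langle u_1,t_1\rangle\langle u_2,t_2\rangle|>C_1C_2.\quad\triangleright
$$

**Remark 2.** The upper estimate can also be deduced from Proposition 1 and Pisier's factorization theorem [Pi].

## 3. Spaces that contain columns

We now estimate $\lambda_0(X)$ from below for an arbitrary space $X$ containing a column space. No projection onto that column space is assumed. As in [Le, §2], the maps to be extended are defined on columns $S^c\subseteq(\ell_p^n)^c\subseteq\mathcal B(\ell_p^n)$.

**Proposition 5.** *If $r>2$, then $\epsilon_r(\ell_r^2)>1$.*

◁ By convexity, all $\alpha,\beta\in\mathbb C$ satisfy
$$
\tfrac12(|\alpha+\beta|^r+|\alpha-\beta|^r)\ge(|\alpha|^2+|\beta|^2)^{r/2}\ge|\alpha|^r+\tfrac r2|\alpha|^{r-2}|\beta|^2. \tag{4}
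$$
Let $y=(y_1,y_2)$ be a unit vector of $\ell_r^2$ with positive coordinates, and put $w:=(2(y_2/y_1)^{r-1},-2)$. Then $\sum y_k^{r-1}w_k=0$. The number $A:=\sum y_k^{r-2}w_k^2$ tends to zero with $y_2$, so we can fix $y$ with $(r-1)A<1$.

Taylor's formula gives
$$
\|y+\beta w\|^r\le1+\tfrac r2(r-1)A|\beta|^2+o(|\beta|^2)\qquad(\beta\to0).
$$
Hence there is $\beta_0>0$ such that $\|y+\beta w\|^r\le1+\frac r2|\beta|^2$ for $|\beta|\le\beta_0$. For $|\beta|\ge\beta_0$ we have $\|y+\beta w\|\le L|\beta|$, where $L:=\beta_0^{-1}+\|w\|$.

Put $x_\pm:=2^{-1/r}(1,\pm1,0)\in\ell_r^3$. By (4), for every $\beta$,
$$
\|x_++\beta(x_-+Le_3)\|^r\ge1+\tfrac r2|\beta|^2+L^r|\beta|^r\ge\|y+\beta w\|^r .
$$
So the assignments $x_+\mapsto y$ and $x_-+Le_3\mapsto w$ define a contraction on a two-dimensional subspace of $\ell_r^3$.

Suppose that $\epsilon_r(\ell_r^2)=1$. By compactness, this contraction has a contractive extension $T:\ell_r^3\to\ell_r^2$. Put $h:=Te_3$. Applying $T$ to $x_+\pm se_3$ and using (4), we get
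$$
1+s^r\ge1+\tfrac r2s^2\sum y_k^{r-2}|h_k|^2\qquad(s>0).
$$
Since $r>2$, letting $s\to0$ shows that $h=0$. Then $Tx_-=w$, which is impossible because $\|x_-\|=1$ and $\|w\|\ge2$. ▷

**Proposition 6.** *Let $p>2$, and let $J:(\ell_p^2)^c\to X$ be a $p$-complete isometry. Then $\lambda_0(X)\ge\epsilon_p(\ell_p^2)$.*

◁ We first construct a contractive left inverse of $J$. Let $X\subseteq\mathcal B(G)$ and $x_k:=Je_k$. Each $x_k$ has norm 1, and the column with entries $x_1,x_2$ has norm $2^{1/p}$. Hence there are unit vectors $\xi_m\in G$ and $f_{1m},f_{2m}\in G^*$ with $\langle f_{km},x_k\xi_m\rangle\to1$ for $k=1,2$.

Let $g_k\in X^*$ be the weak$^*$ limit of the functionals $x\mapsto\langle f_{km},x\xi_m\rangle$ along a fixed free ultrafilter. Then $\|g_k\|\le1$ and $g_k(x_k)=1$. Since $\ell_p^2$ is smooth, $g_kJ$ is the $k$-th coordinate functional.

Put $q:=p'<2$. The scalar inequality $|\alpha+\beta|^q+|\alpha-\beta|^q\le2(|\alpha|^q+|\beta|^q)$ bounds the norm of a matrix on $\ell_q^2$. By (1) it also holds for vectors in $G^*\in SQ_q$. Apply it to $\alpha f_{1m}$ and $\beta f_{2m}$, and pass to the limit:
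$$
\|\alpha g_1+\beta g_2\|^q+\|\alpha g_1-\beta g_2\|^q\le2(|\alpha|^q+|\beta|^q).
$$
Restriction to $J(\ell_p^2)$ shows that each term on the left is at least $|\alpha|^q+|\beta|^q$. Both terms therefore equal this number. Thus $Q:=(g_1,g_2):X\to\ell_p^2$ is a contraction, and $QJ$ is the identity.

Now let $u:S\to\ell_p^2$ be a contraction, where $S\subseteq\ell_p^n$. Then $Ju:S^c\to X$ is a $p$-complete contraction. If $\psi$ extends it to $(\ell_p^n)^c$, then $Q\psi$ extends $u$, and $\|Q\psi\|\le\|\psi\|$. ▷

The next estimate allows an isomorphic embedding. Its proof considers the extensions of all rotations of one operator.

**Proposition 7.** *Let $p<2$ and $E\in SQ_p$, with $\dim E\ge2n$. Let $J:E^c\to X$ be an embedding with $\|J\|_{pcb}\le1$ and $\|J^{-1}\|_{pcb}\le D$. Then*
$$
\lambda_0(X)\ge\frac{\kappa}{12D\sqrt{p'}}\,n^{1/p-1/2}.
$$

◁ Let $X\subseteq\mathcal B(G)$, and take $d:\ell_2^n\to E$ from the Dvoretzky–Rogers lemma. The column with entries $Jde_1,\dots,Jde_n$ has norm at least $n^{1/p}/(2D)$. So there is a unit vector $\xi\in G$ for which the operator $v:\ell_2^n\to G$, $vh:=(Jdh)\xi$, satisfies
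$$
\Big(\sum\|ve_k\|^p\Big)^{1/p}\ge\frac{n^{1/p}}{3D}.
$$
By duality, choose $f_1,\dots,f_n\in G^*$ with
$$
\sum\|f_k\|^{p'}=n,\qquad\sum\langle f_k,ve_k\rangle\ge\frac n{3D}. \tag{5}
$$
Since $p'>2$, we also have $\sum\|f_k\|^2\le n$.

Take $j$ from Kashin's theorem, and put $S:=j(\ell_2^n)\subseteq\ell_p^{2n}$. Hölder's inequality gives
$$
\|jh\|_p\ge(2n)^{1/p-1}\|jh\|_1\ge\tfrac\kappa2\,n^{1/p-1/2}\|h\|_2 .
$$
Hence, for each unitary $U$ on $\ell_2^n$, the map $S^c\to X$ given by $jh\mapsto JdUh$ has $pcb$-norm at most $2\kappa^{-1}n^{1/2-1/p}$.

We may assume that $\lambda_0(X)$ is finite. Take $C>\lambda_0(X)$, extend this map to $(\ell_p^{2n})^c$, and evaluate the extension at $\xi$. We obtain an operator $T_U:\ell_p^{2n}\to G$ with
$$
T_Uj=vU,\qquad\|T_U\|\le M:=2C\kappa^{-1}n^{1/2-1/p}.
$$
Let $(\theta_{ik})$ be the $2n\times n$ matrix of $jU^{-1}$. Then $ve_k=\sum_i\theta_{ik}T_Ue_i$, and (5) gives
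$$
\frac n{3D}\le M\sum_{i=1}^{2n}\Big\|\sum_{k=1}^n\theta_{ik}f_k\Big\|. \tag{6}
$$

The operator $T_U$ no longer appears in (6), and the $f_k$ do not depend on $U$. We average (6) over the unitary group. Each row of $(\theta_{ik})$ is uniformly distributed on a sphere of radius at most 1 in $\ell_2^n$. Its distribution is therefore invariant under changes of signs, and $\mathbb E|\theta_{ik}|^2\le1/n$. By (2), applied in $G^*\in SQ_{p'}$,
$$
\mathbb E\Big\|\sum_k\theta_{ik}f_k\Big\|^2\le p'\sum_k\mathbb E|\theta_{ik}|^2\,\|f_k\|^2\le p'.
$$
Thus $n/(3D)\le2nM\sqrt{p'}$. Letting $C$ decrease to $\lambda_0(X)$ gives the assertion. ▷

## 4. The Arveson–Wittstock problem

In this section $p\ne2$. We put $r:=\max(p,p')$ and $\gamma:=|1/p-1/2|$.

**Theorem 2.** *Let $X$ be an arbitrary $p$-operator space.*

(i) *If $X$ contains $\mathcal B(\ell_p^2)$ $p$-completely isometrically, then $\lambda_0(X)\ge\epsilon_r(\ell_r^2)>1$.*

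(ii) *Let $E\in SQ_p$ and $\dim E\ge N\ge2$. If there is an embedding $J:\mathcal B(E)\to X$ with $\|J\|_{pcb}\|J^{-1}\|_{pcb}\le D$, then*
$$
\lambda_0(X)\ge\frac{c\,N^\gamma}{D\sqrt r},
$$
*where $c>0$ is an absolute constant.*

*Consequently, $\mathcal B(\ell_p^2)$ has no $p$-completely isometric embedding into an injective space, and so has no injective envelope. Moreover, $\mathcal B(\ell_p)$ has no $p$-completely isomorphic embedding into any $X$ with $\lambda(X)<\infty$.*

◁ By transposition we may assume $p>2$ in (i) and $p<2$ in (ii). Recall that $\mathcal B(E)$ contains $E^c$. Assertion (i) now follows from Propositions 5 and 6. Assertion (ii) follows from Proposition 7, after rescaling $J$ and taking $n=\lfloor N/2\rfloor\ge N/3$. ▷

We can now answer the extension question for every $E$. Denote by $\mathcal K(\ell_p)$ the space of compact operators on $\ell_p$.

**Theorem 3.** *Let $E\in SQ_p$ be non-zero.*

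(i) *$\mathcal B(E)$ is injective if and only if $\dim E=1$.*

(ii) *If $\dim E=N<\infty$, then $c_pN^\gamma\le\lambda(\mathcal B(E))<\infty$, where $c_p>0$ depends only on $p$.*

(iii) *If $\dim E=\infty$, there are a closed subspace $V\subseteq\mathcal K(\ell_p)$ and a $p$-complete contraction $\varphi:V\to\mathcal B(E)$ that has no bounded linear extension to $\mathcal K(\ell_p)$.*

◁ (i) The case $\dim E=1$ follows from Theorem 1 and the Hahn–Banach theorem. Conversely, let $\mathcal B(E)$ be injective. Theorem 1 gives $\epsilon_p(E)=\epsilon_{p'}(E^*)=1$.

Write $E$ as a quotient of a subspace of $L_p(\mu)$. By Proposition 1, the quotient map extends to a contraction $L_p(\mu)\to E$, which is again a quotient map. So $E^*$ embeds isometrically in $L_{p'}(\mu)$. Applying Proposition 1 to the identity of $E^*$, we obtain a contractive projection onto this subspace. By the Ando–Tzafriri theorem $E^*$ is an $L_{p'}$-space, and hence $E$ is an $L_p$-space.

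If $\dim E\ge2$, then $E$ contains a contractively complemented isometric copy of $\ell_p^2$. Then $\mathcal B(E)$ contains $\mathcal B(\ell_p^2)$ $p$-completely isometrically, contrary to Theorem 2(i).

(ii) The lower estimate follows from Theorem 2(ii). Both factors in Theorem 1 are finite, by the Hahn–Banach theorem applied to each coordinate.

(iii) By Theorem 2(ii), $\lambda_0(\mathcal B(E))=\infty$. For each $n\ge1$ choose a subspace $V_n\subseteq\mathcal B(\ell_p^{k_n})$ and a $p$-complete contraction $\varphi_n:V_n\to\mathcal B(E)$ with no extension of norm at most $4^n$. Let $V$ be the $c_0$-sum of the $V_n$, placed block-diagonally in $\mathcal K(\ell_p)$, and put
$$
\varphi((v_n)):=\sum_n2^{-n}\varphi_n(v_n).
$$
This is a $p$-complete contraction. If $\psi$ were a bounded extension, the restriction of $2^n\psi$ to the $n$-th block would extend $\varphi_n$. This would give $\|\psi\|>2^n$ for every $n$. ▷

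**Remark 3.** For $E=\ell_p$, the existence of a non-extendable map can also be derived from the uncomplemented copies of $\ell_p$ in $\ell_p$ constructed in [Ro] and [BDGJN]. Theorem 2 shows that the failure persists in every larger target. For example, the proof of (iii) applies to any $X$ containing the spaces $\mathcal B(\ell_p^N)$ with uniformly bounded $p$-complete distortion.

**Remark 4.** The exponent $\gamma$ in Theorems 2 and 3 is optimal. By [KRT], an $N$-dimensional subspace of a space of type $s$ and cotype $t$ has relative projection constant $O(N^{1/s-1/t})$, with the implied constant depending only on the type and cotype data. Let $q\in\{p,p'\}$, and let $u$ be an operator of rank at most $N$ on $S\subseteq\ell_q^n$. Applying this result to $S/\ker u\subseteq\ell_q^n/\ker u$ gives $\epsilon_q(F)\le C_pN^\gamma$ whenever $\dim F=N$.

Maurey's extension theorem [DJT, 12.22] says that operators from subspaces of a type 2 space into a Hilbert space extend with a uniform bound. Hence $\sup_N\epsilon_r(\ell_2^N)<\infty$. By Theorem 1, $\lambda(\mathcal B(\ell_2^N))$ therefore has exact order $N^\gamma$ when $\ell_2^N$ is regarded as an $SQ_p$-space.

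For $\mathcal B(\ell_p^N)$ these estimates give an order between $N^\gamma$ and $N^{2\gamma}$, and we have not determined it exactly. Nor do we decide whether every injective $p$-operator space is a space $C(K)$ with its usual matrix norms.

## References

[ALR] G. An, J.-J. Lee, Z.-J. Ruan, *On $p$-approximation properties for $p$-operator spaces*, J. Funct. Anal. 259 (2010).

[Ar] W. B. Arveson, *Subalgebras of $C^*$-algebras*, Acta Math. 123 (1969).

[BDGJN] G. Bennett, L. E. Dor, V. Goodman, W. B. Johnson, C. M. Newman, *On uncomplemented subspaces of $L_p$, $1<p<2$*, Israel J. Math. 26 (1977).

[BL] S. J. Bernau, H. E. Lacey, *The range of a contractive projection on an $L_p$-space*, Pacific J. Math. 53 (1974).

[Da] M. Daws, *$p$-Operator spaces and Figà-Talamanca–Herz algebras*, J. Operator Theory 63 (2010).

[DJT] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

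[ER] E. G. Effros, Z.-J. Ruan, *Operator Spaces*, Oxford University Press, 2000.

[He] A. Ya. Helemskii, *Extreme flatness of normed modules and Arveson–Wittstock type theorems*, arXiv preprint, 2008.

[Ka] B. S. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

[KRT] H. König, J. R. Retherford, N. Tomczak-Jaegermann, *On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces*, J. Funct. Anal. 37 (1980).

[Le] J.-J. Lee, *Hahn–Banach type extension theorems on $p$-operator spaces*, arXiv:1303.3513.

[LM] C. Le Merdy, *Factorization of $p$-completely bounded multilinear maps*, Pacific J. Math. 172 (1996).

[Pi] G. Pisier, *Completely bounded maps between sets of Banach space operators*, Indiana Univ. Math. J. 39 (1990).

[Ro] H. P. Rosenthal, *On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables*, Israel J. Math. 8 (1970).

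[Wi] G. Wittstock, *Ein operatorwertiger Hahn–Banach Satz*, J. Funct. Anal. 40 (1981).
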